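# Polynomial Schur Spaces without Upper Estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Banach space is *polynomially Schur* if every sequence which tends to zero against all homogeneous polynomials tends to zero in norm. Farmer and Johnson proved that upper $p$-estimates in the dual suffice for this, and knew of no polynomially Schur space failing their condition. We show that the condition can fail at every normalized weakly null sequence of a reflexive polynomially Schur space. For each $N\ge2$ we construct a reflexive space in which $N$-homogeneous polynomials detect norm convergence, although every polynomial of lower degree is weakly sequentially continuous and every operator into a space of finite cotype is compact. We also show that a reflexive space of cotype 2 need not be polynomially Schur.

## 1. Introduction

How much of the behavior of holomorphic functions on a Banach space can be read from its linear geometry? There are two classical extremes. On $\ell_p$, $p<\infty$, polynomials of degree $N\ge p$ recognize norm convergence. On Tsirelson's original space, polynomials see no more than the weak topology [AAD]. This paper concerns the reasons for which a space can behave in the first way.

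All spaces are complex. An *$N$-homogeneous polynomial* on $X$ is a map $P(x)=A(x,\dots,x)$ with $A$ bounded and $N$-linear. It is scalar valued unless a range is mentioned. The space $X$ is *$\mathcal P_N$-Schur* if $\|x_n\|\to0$ whenever $P(x_n)\to0$ for all such $P$. It is *polynomially Schur* if $\|x_n\|\to0$ whenever $P(x_n)\to0$ for all homogeneous polynomials of positive degree. The latter spaces are the $\Lambda$-spaces of Carne, Cole and Gamelin [CCG].

Jaramillo and Prieto [JP] proved that superreflexive spaces are polynomially Schur, and Farmer and Johnson [FJ] proved the same for spaces of nontrivial type. The criterion behind the second result [FJ, Theorem 3.3] asks that every normalized weakly null sequence have a subsequence with biorthogonal functionals $(f_n)$ whose spreading model satisfies an upper $p$-estimate for some $p>1$. After passing to a further subsequence, $x\mapsto(f_n(x))$ is then a noncompact operator into some $\ell_q$, $q<\infty$, and the required polynomial is $\sum f_n(x)^N$. So the criterion supplies a linear reason for a nonlinear property. Farmer and Johnson remarked that they knew no polynomially Schur space for which it fails. We show that there need be no linear reason of this kind anywhere in the space.

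**Theorem 1.1.** *For every $N\ge2$ there is an infinite-dimensional reflexive space $X_N$, with a 1-unconditional finite-dimensional decomposition, which has the following properties.*

1. *$X_N$ is $\mathcal P_N$-Schur.*
2. *If $Z$ has finite cotype and $d<N$, then every $d$-homogeneous polynomial from $X_N$ to $Z$ is weak-to-norm sequentially continuous. In particular, every operator from $X_N$ to $Z$ is compact.*
3. *If $(x_n)$ is normalized and weakly null, $(f_n)$ is bounded in $X_N^*$ and $f_n(x_n)=1$, then no spreading model of $(f_n)$ has an upper $p$-estimate with $p>1$.*

Thus on $X_N$ the polynomials pass in a single degree from seeing only weak convergence to seeing norm convergence, as they do on $\ell_N$. Yet $X_N$ has no infinite-dimensional quotient of finite cotype.

The decomposition cannot be replaced by an unconditional basis. If $(e_n)$ is such a basis and $|P(e_n)|\ge\delta$ for $n$ in an infinite set $I$, then Lemma 1.2 below shows that the coordinates in $I$ define a noncompact operator into $\ell_N$.

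The polynomials we construct have the form
$$P(x)=\sum_n g_{n,1}(x)\,g_{n,2}(x)\cdots g_{n,N}(x).$$
The unit ball of $X_N$ is generated by operations which produce long, nearly $c_0$-like sums, each at its own scale. There are so many operations that no $N-1$ sequences of functionals can avoid them all. But $N$ sequences can share the task, so that every operation is annihilated by one of the factors.

The construction is in the tradition of Tsirelson [T] and Schlumprecht [S]. Applying operations only to vectors with very fast growing weights is a form of the saturation under constraints of Odell and Schlumprecht [OS]; the version with increasing weights is due to Argyros and Motakis [AM]. That a polynomial can detect a sum of sequences which are separately polynomially null was shown by Castillo, García and Gonzalo [CGG]. The additional ingredients here are the labels of Section 2 and their analysis in Section 4.

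Section 3 proves parts 2 and 3 of the theorem, and Section 4 proves part 1. Section 5 shows that in the theorem of Farmer and Johnson, type cannot be replaced by cotype together with reflexivity. We use [LT] for standard facts, including the following averaging lemma.

**Lemma 1.2.** *Let $A:X^d\to Z$ be bounded and $d$-linear, and let $I$ be finite. Suppose that $\|\sum_{n\in I}\lambda_ny_n^j\|\le b$ for all $j\le d$ and all unimodular $\lambda_n$. Then for all unimodular $\lambda_n$,*
$$\Big\|\sum_{n\in I}\lambda_nA(y_n^1,\dots,y_n^d)\Big\|\le\|A\|b^d.$$

*Proof.* With independent random signs $\epsilon_n^j$, the sum is the expectation of
$$A\Big(\sum\lambda_n\epsilon_n^2\cdots\epsilon_n^dy_n^1,\ \sum\epsilon_n^2y_n^2,\ \dots,\ \sum\epsilon_n^dy_n^d\Big).\qquad\square$$

## 2. The Spaces $X_N$

Fix $N\ge2$, and let $\Omega$ be the set of $N$th roots of unity.

Let $\Gamma$ be the set of pairs $(k,a)$, where $k\ge1$ and $a=(a_{ij})_{i,j\ge1}$ is a matrix over $\mathbb Z_N$ with $a_{ij}=0$ unless $i,j\le k+2$. We call $k$ the *position* and $a$ the *label*, and we write $e_{k,a}$ for the unit vectors of $c_{00}(\Gamma)$. The set of positions occurring in $x$ is denoted by $\operatorname{supp}x$. For $E\subset\mathbb N$, $Ex$ is the part of $x$ with positions in $E$.

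An *$R$-operator* is a linear map on $c_{00}(\Gamma)$ of the form $Ue_{k,a}=\lambda e_{k,a'}$, $|\lambda|\le1$, with two restrictions. The labels $a$ and $a'$ agree in all rows $i>R$. The scalar $\lambda$ and the first $R$ rows of $a'$ depend only on $k$ and the first $R$ rows of $a$. Thus multiplication by a function of the position of modulus at most one is a $0$-operator.

Let $\ell\ge1$ and $w\ge\ell+5$.

- The operator $T_{w,\ell}$ adds $1$ to the entry $a_{w\ell}$ at positions $k\ge w$, and annihilates the other positions.
- The *$\ell$-pattern of $a$ at $w$* consists of the residue of $w$ modulo 3 and the matrix $(a_{w+i,j})_{|i|\le2,\,j<\ell}$. Let $\mathcal T_\ell$ be the finite set of possible $\ell$-patterns.
- For $\tau\in\mathcal T_\ell$, the projection $Q_{w,\tau}$ keeps the coordinates whose $\ell$-pattern at $w$ is $\tau$.

Both $T_{w,\ell}$ and $Q_{w,\tau}$ are $(w+2)$-operators, and both commute with every $(w-3)$-operator.

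An *operation of level $\ell$* is a triple $(\ell,S,\zeta)$, where $S\subset\mathcal T_\ell$, $1\le|S|\le N-1$ and $\zeta\in\Omega$. Let $n_\ell$ be the number of these, so that $n_\ell\ge|\mathcal T_\ell|$. Number all the operations $\nu=1,2,\dots$ so that their levels $\ell(\nu)$ do not decrease. Put $m_0=1$ and
$$b_\nu=100\,(n_{\ell(\nu)}+\ell(\nu))\,m_{\nu-1}^4,\qquad m_\nu=b_\nu^{\nu+2}.$$
Let $\beta_\ell$ be the least $b_\nu$, and $M_\ell$ the greatest $m_\nu$, among the operations of level $\ell$. Then
$$\beta_\ell\ge100(n_\ell+\ell),\qquad M_\ell\ge\beta_\ell^3,\qquad\beta_{\ell+1}\ge100M_\ell^4.$$

We now define sets $V_1,V_2,\dots$. The elements of $V_w$ are called *generators of weight $w$*. A sequence of nonzero vectors $u_i\in V_{w_i}$ is *fast* if $w_{i+1}>\max\operatorname{supp}u_i$ for all $i$. For $\nu=(\ell,S,\zeta)$, a *$\nu$-term of weight $w$* is a vector
$$y=(1-\zeta T_{w,\ell})u,$$
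where $w\ge\ell+5$, $0\ne u\in V_w$, and $u=Q_{w,\tau}u$ for some $\tau\in S$. We call $u$ its *core*. A sequence of terms is fast if their cores are.

The $V_\ell$ are the smallest sets satisfying these two rules.

- $V_\ell$ contains the *atoms* $\lambda e_{\ell,a}$, $|\lambda|\le1$.
- If $\nu$ has level $\ell$ and $y_1,\dots,y_m$ is a fast sequence of $\nu$-terms with $m\le m_\nu$, then $b_\nu^{-1}(y_1+\dots+y_m)\in V_\ell$.

A vector may arise in several ways, and a generator is always understood to come with one construction. Generators of weight $w$ are supported in $[w,\infty)$. Hence a fast sequence has successive supports and strictly increasing weights.

**Lemma 2.1.** *An $(\ell+2)$-operator maps $V_\ell$ into itself. A $(w-3)$-operator maps a $\nu$-term of weight $w$ either to zero or to another such term, without enlarging the support of the core.*

*Proof.* Use induction on the construction. The first assertion is clear for atoms. If it holds for a core, then the second assertion follows from the commutation noted above. Finally, an $(\ell+2)$-operator is a $(w-3)$-operator for all $w\ge\ell+5$, so it acts term by term on a generator of weight $\ell$. $\square$

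In particular, a term of weight $w$ is a sum of two generators of weight $w$. Put $\Lambda(K)=\prod_{\ell\le K}2M_\ell$. Repeatedly expanding the generators of weight at most $K$ gives the following.

**(2.1)** *Every generator is a combination, with coefficients of modulus at most one, of at most $\Lambda(K)$ generators, each of which is an atom of weight at most $K$ or has weight greater than $K$.*

Let $\|\cdot\|$ be the Minkowski functional of the convex hull of $\bigcup_\ell V_\ell$. This hull is balanced by Lemma 2.1. All coordinates of a generator have modulus at most one, so $\|\cdot\|$ is a norm. We let $X=X_N$ be the completion of $c_{00}(\Gamma)$ under this norm.

By Lemma 2.1, the spaces $F_k=\operatorname{span}_a e_{k,a}$ form a 1-unconditional finite-dimensional decomposition of $X$. Block sequences refer to this decomposition. For $f\in X^*$ put
$$|f|(x)=\sum_k|f(\{k\}x)|.$$
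This is a seminorm, and $|f(x)|\le|f|(x)\le\|f\|\,\|x\|$.

The next lemma says that the operations of any one level are too many for a form of degree less than $N$ to avoid.

**Lemma 2.2.** *Let $A:X^d\to Z$ be $d$-linear, with $1\le d<N$. Let $u^j\in V_{w_j}$, with $w_j\ge\ell+5$ and $A(u^1,\dots,u^d)\ne0$. Then there are an operation $\nu$ of level $\ell$ and $\nu$-terms $y^j$ of weight $w_j$, with cores supported in $\operatorname{supp}u^j$, such that*
$$\|A(y^1,\dots,y^d)\|\ge n_\ell^{-d}\|A(u^1,\dots,u^d)\|.$$

*Proof.* Write $u^j=\sum_{\tau\in\mathcal T_\ell}Q_{w_j,\tau}u^j$. We can choose patterns $\tau_j$ so that the generators $z^j=Q_{w_j,\tau_j}u^j$ satisfy the required lower bound. The function
$$\zeta\mapsto A\big((1-\zeta T_{w_1,\ell})z^1,\dots,(1-\zeta T_{w_d,\ell})z^d\big)$$
is a polynomial of degree less than $N$, so its mean over $\Omega$ is $A(z^1,\dots,z^d)$. Take $S=\{\tau_1,\dots,\tau_d\}$, and take a $\zeta\in\Omega$ at which the norm is largest. $\square$

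**Lemma 2.3.** *Let $\|f\|\le1$, $\ell\ge1$ and $t_0\ge0$. There are integers $t_0<t_1<\dots<t_h$, with $0\le h\le M_\ell^2$, such that, setting $t_{h+1}=\infty$,*
$$|f|\big([1,t_i)v\big)\le1/\beta_\ell\qquad(1\le i\le h+1,\ v\in V_w,\ w>t_{i-1}).$$

*Proof.* Given $t_{i-1}$, let $t_i$ be the least $t$ for which some generator $u_i$ of weight greater than $t_{i-1}$, supported in $[1,t]$, satisfies $|f|(u_i)>1/\beta_\ell$. Stop if there is no such $t$. The sequence $(u_i)$ is fast, and we need only bound its length. After changing phases position by position, we may assume that $|f(u_i)|>1/\beta_\ell$.

Suppose the length exceeds $M_\ell^2$, which is at least $n_\ell M_\ell+\ell+4$. Discard the first $\ell+4$ vectors and apply Lemma 2.2, with $d=1$, to the others. Some operation $\nu$ occurs at least $m_\nu$ times. Adding $m_\nu$ of the resulting terms with suitable phases, we obtain a generator $v$ with
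$$f(v)>\frac{m_\nu}{b_\nu\beta_\ell n_\ell}\ge1,$$
which is impossible. $\square$

The requirement that terms be fast allows us to replace any block sequence by generators of large weight.

**Lemma 2.4.** *Let $(x_n)$ be a bounded block sequence and let $\eta>0$. After passing to a subsequence, there are $C<\infty$ and $H_n\to\infty$ such that $x_n$ lies within $\eta$ of $C\operatorname{conv}\bigcup_{w\ge H_n}V_w$.*

*Proof.* It suffices to treat $\|x_n\|<1$ and $\eta=1/2$, with the error supported in $\operatorname{supp}x_n$. The argument can then be repeated on the errors.

Write $x_n$ as a convex combination of generators. By Lemma 2.1 we may assume that they, and the cores of their terms, are supported in $\operatorname{supp}x_n$. Let $c_{n,w}$ be the total coefficient of the generators of weight $w$. Pass to a subsequence so that $c_{n,w}\to c_w$ for each $w$, and choose $K$ with $\sum_{w>K}c_w<1/4$. For a sufficiently slow sequence $H_n\to\infty$ and all large $n$,
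$$K<H_n\le\min\operatorname{supp}x_n,\qquad\sum_{K<w<H_n}c_{n,w}\le1/4.$$
Put the generators with $K<w<H_n$ into the error.

A nonzero generator of weight at most $K$ in our combination is not an atom, so it has the form $b_\nu^{-1}\sum y_i$. The vector $b_\nu^{-1}y_1$ has norm at most $1/4$, and we put it into the error too. There are at most $M_K$ other terms, and each has weight greater than $\min\operatorname{supp}x_n$. Thus $C=2M_K$ will do. $\square$

## 3. Polynomials of Degree Less than $N$

**Proposition 3.1.** *Let $Z$ have finite cotype, and let $A:X^d\to Z$ be bounded and $d$-linear, with $1\le d<N$. If $(x_n^1),\dots,(x_n^d)$ are bounded block sequences, then $A(x_n^1,\dots,x_n^d)\to0$.*

*Proof.* Suppose not. Lemma 2.4 and convexity give $\delta>0$ and generators $u_n^j$, whose weights tend to infinity, with $\|A(u_n^1,\dots,u_n^d)\|\ge\delta$. Pass to a subsequence so that each sequence $(u_n^j)_n$ is fast.

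Fix $\ell$. By Lemma 2.2 there are an operation $\nu$ of level $\ell$ and, for infinitely many $n$, $\nu$-terms $y_n^j$ with
$$\|A(y_n^1,\dots,y_n^d)\|\ge\delta n_\ell^{-d}\ge\delta b_\nu^{-d}.$$
For any set $I$ of $m_\nu$ of these indices and any unimodular $\lambda_n$, the definition of the norm gives
$$\Big\|\sum_{n\in I}\lambda_ny_n^j\Big\|\le b_\nu.\tag{3.1}$$
If $Z$ has cotype $q$ with constant $C_q$, then Lemma 1.2 yields
$$\delta b_\nu^{-d}m_\nu^{1/q}\le C_q\|A\|b_\nu^d.$$
Since $m_\nu=b_\nu^{\nu+2}$ and $\nu\ge\ell$, this fails for large $\ell$. $\square$

*Proof of Theorem 1.1(2) and (3).* Every weakly null sequence has a subsequence which differs from a bounded block sequence by a norm null sequence. Let $x_n\to x$ weakly, and let $P$ be as in part 2. Expanding $P(x+(x_n-x))$ and applying Proposition 3.1 to each nonconstant term gives $P(x_n)\to P(x)$. The assertion about compact operators will follow once we know that $X$ is reflexive, which is proved in Section 4.

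For part 3, suppose that $(f_n)$ generates a spreading model. By Lemma 2.4, after passing to a subsequence, there are $\delta>0$ and a fast sequence of generators $u_n$ with $|f_n(u_n)|\ge\delta$. For each $\ell$, Lemma 2.2 gives an operation $\nu$ of level $\ell$ and, for infinitely many $n$, $\nu$-terms $y_n$ with $f_n(y_n)\ge\delta/b_\nu$.

Let $I$ consist of $m_\nu$ of these indices. Average $(\sum_I\epsilon_nf_n)(\sum_I\epsilon_ny_n)$ over all signs and use (3.1). We obtain
$$\max_{\epsilon_n=\pm1}\Big\|\sum_{n\in I}\epsilon_nf_n\Big\|\ge\delta m_\nu b_\nu^{-2}=\delta m_\nu^{1-2/(\nu+2)}.$$
The set $I$ can be taken arbitrarily far out, so the spreading model satisfies the same inequality. As $\nu$ is arbitrarily large, it has no upper $p$-estimate with $p>1$. $\square$

## 4. The Space $X_N$ is $\mathcal P_N$-Schur

For $\ell\ge2$ put $\varepsilon_\ell=2/\beta_{\ell-1}$. Then $\varepsilon_\ell\le1/100$ and $\sum_{w\ge\ell}\varepsilon_w\le2\varepsilon_\ell$.

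We first show that a functional sees generators of nonadjacent weights on essentially disjoint sets of positions.

**Lemma 4.1.** *Let $\|f\|\le1$, and suppose that $f$ vanishes on all but finitely many $F_k$. There are sets $A_\ell\subset\mathbb N$, $\ell\ge2$, such that*
$$|f|(A_\ell^cv)\le\varepsilon_\ell\qquad(v\in V_\ell),\tag{4.1}$$
$$|f|(A_\ell v)\le\varepsilon_\ell\qquad(v\in V_w,\ w\ge\ell+2).\tag{4.2}$$

*Proof.* We use downward induction on $\ell$. For $\ell$ beyond the support of $f$, take $A_\ell=\emptyset$. Suppose that $A_w$ has been chosen for all $w>\ell$. Apply Lemma 2.3 with level $\ell-1$ and $t_0=\ell+1$, and set
$$A_\ell^c=\bigcup_{i=1}^h\ \bigcup_{t_{i-1}<w\le t_i}A_w\cap[t_i,\infty).$$

Let $v\in V_w$ with $w\ge\ell+2$. If $w>t_h$, then $|f|(v)\le1/\beta_{\ell-1}$. Otherwise $t_{i-1}<w\le t_i$ for some $i\le h$, and $A_\ell\subset[1,t_i)\cup A_w^c$. Hence
$$|f|(A_\ell v)\le1/\beta_{\ell-1}+\varepsilon_w\le\varepsilon_\ell.$$
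This proves (4.2).

An atom of weight $\ell$ vanishes on $A_\ell^c$. So for (4.1) let $v=b_\nu^{-1}\sum y_j\in V_\ell$, where $y_j$ has weight $w_j$ and core $u_j$. Call $y_j$ *exceptional* if, for some $1\le i\le h$,
$$w_j\le t_i+1\quad\text{and}\quad\max\operatorname{supp}u_j\ge t_i.$$
Since the terms are fast, each $i$ accounts for at most two exceptional terms. Each of these satisfies $|f|(y_j)\le2$.

If $y_j$ is not exceptional, then for each $i$ either $y_j$ vanishes on $[t_i,\infty)$ or $w_j\ge t_i+2$. The inductive hypothesis (4.2) therefore gives
$$|f|(A_\ell^cy_j)\le2\sum_{w\ge\ell+2}\varepsilon_w\le8/\beta_{\ell+1}.$$
Altogether,
$$|f|(A_\ell^cv)\le\frac{4M_{\ell-1}^2+8M_\ell/\beta_{\ell+1}}{\beta_\ell}\le\varepsilon_\ell.\qquad\square$$

We can now construct the factors of the polynomial.

**Proposition 4.2.** *Let $(x_n)$ be a normalized block sequence. After passing to a subsequence, there are $\delta>0$, integers $r\le K_n<s_n$ with $K_{n+1}>s_n+1$, and functionals $g_{n,1},\dots,g_{n,N}$ supported on the positions $\operatorname{supp}x_n\cap[s_n,\infty)$, with the following properties.*

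**(a)** *$|g_{n,j}(x_n)|\ge\delta$ for all $n$ and $j$.*

**(b)** *If $v\in V_w$ and $w>K_n$, then $|g_{n,j}(v)|\le2$. If $w>s_n+1$, then $|g_{n,j}(v)|\le2^{-n}/\Lambda(K_n)$.*

**(c)** *For each operation $\nu$ with $r<\ell(\nu)\le K_n$ there is an index $j=j(n,\nu)$ such that $|g_{n,j}(y)|\le2^{-n}$ for every $\nu$-term $y$ of weight greater than $K_n$.*

*Proof.* We pass to subsequences freely, and often omit the index $n$.

*Step 1: choice of positions.* Take $f=f_n$ of norm one, supported on the positions of $x=x_n$, with $f(x)=1$. Apply Lemma 2.4 with $\eta=1/4$ to obtain $C$ and $H=H_n$. Fix $\ell_0\ge2$ with $4\varepsilon_{\ell_0}\le1/(4C)$, and assume that $H>\ell_0$. With the sets of Lemma 4.1, put
$$B_w=A_w\setminus\bigcup_{\ell_0\le\ell\le w-2}A_\ell\qquad(w\ge H).$$
By (4.1) and (4.2), $|f|(B_w^cv)\le3\varepsilon_{\ell_0}$ for $v\in V_w$.

Apply Lemma 2.3 with level $\ell_0$ and $t_0=H-1$. Consider the at most $3M_{\ell_0}^2$ sets
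$$\bigcup\{B_w\cap[t_i,\infty):\ t_{i-1}<w\le t_i,\ w\equiv\rho\bmod3\},\qquad1\le i\le h,\quad\rho\in\mathbb Z_3.$$
Let $G$ be the complement of their union. Every generator $v$ of weight at least $H$ satisfies
$$|f|(Gv)\le1/\beta_{\ell_0}+3\varepsilon_{\ell_0}\le1/(4C).$$
Hence $|f|(Gx)\le1/2$. So one of the sets carries at least $\delta_0=1/(6M_{\ell_0}^2)$ of $|f|(x)$.

We have thus found $s=s_n\ge H$, a set $W\subset[H,s]$ within one residue class $\rho$ modulo 3, and sets
$$D_w=B_w\cap[s,\infty)\cap\operatorname{supp}x\qquad(w\in W)$$
with $\sum_w|f|(D_wx)\ge\delta_0$. Moreover,
$$D_w\subset A_w,\qquad D_w\cap A_\ell=\emptyset\quad(\ell_0\le\ell\le w-2).\tag{4.3}$$
In particular, the $D_w$ are pairwise disjoint.

*Step 2: changing labels.* For $k\in D_w$, the *window* of $(k,a)$ is the part of $a$ in rows $w-1,w,w+1$. We regard it as a sequence of columns, that is, as a point of the compact space $\Sigma=(\mathbb Z_N^3)^{\mathbb N}$.

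A *window operator* $U$ annihilates all positions outside $\bigcup D_w$. At the remaining positions it has the form $Ue_{k,a}=\lambda e_{k,a'}$, $|\lambda|\le1$, where $a'$ differs from $a$ only in the window, and where $\lambda$ and the new window depend only on $k$ and the old window. Window operators are $(s+1)$-operators, and they are closed under composition.

Given $\ell\ge\ell_0$, write $U=U^-+U^0+U^+$. The three parts act on the sets $D_w$ with $w\le\ell-2$, with $|w-\ell|\le1$, and with $w\ge\ell+2$, respectively. We claim that for $v\in V_\ell$,
$$|f|(U^-v)\le2\varepsilon_H,\qquad|f|(U^0v)\le1,\qquad|f|(U^+v)\le2\varepsilon_\ell,\tag{4.4}$$
and hence $|f|(Uv)\le2$.

Both $U^-$ and $U^0$ are $(\ell+2)$-operators, so $U^-v$ and $U^0v$ belong to $V_\ell$. This gives the second estimate. The first follows from (4.2), since $U^-v$ is supported in the union of the $A_w$ with $H\le w\le\ell-2$.

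We prove the third estimate by downward induction on $\ell$, for all window operators at once. It is trivial if $\ell\ge s-1$. It is also trivial for atoms, since then $U^+v=0$. Otherwise write $v=b_\nu^{-1}\sum y_j$, and let $v'$ be the part formed by the terms of weight at least $s+4$. By Lemma 2.1, $U^+v'\in V_\ell$. It is supported outside $A_\ell$ by (4.3), so $|f|(U^+v')\le\varepsilon_\ell$.

At most four of the other terms meet $[s,\infty)$, because the terms are fast. Each is a sum of two generators of weight greater than $\ell$. By induction, applied to the window operator $U^+$, they contribute at most $16/\beta_\ell\le\varepsilon_\ell$. This proves (4.4).

Together with (2.1), this gives
$$\|f\circ U\|\le2\Lambda(\ell_0)\tag{4.5}$$
for every window operator $U$.

*Step 3: a measure on the windows.* Let $x^{k,\sigma}$ be the part of $x$ with position $k\in\bigcup D_w$ and window $\sigma$. Define a finitely supported positive measure on $\Sigma$ by
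$$\mu_n(\{\sigma\})=\sum_k\max_U|f(Ux^{k,\sigma})|,$$
where $U$ runs over the window operators.

A window operator can be prescribed independently for each pair $(k,\sigma)$. So there is a single window operator $U_*$ for which each $f(U_*x^{k,\sigma})$ equals the corresponding maximum. For $E\subset\Sigma$, let $P_E$ be the window operator which keeps the coordinates with windows in $E$. Then for every window operator $U$,
$$f(U_*P_Ex)=\mu_n(E),\qquad|f(UP_Ex)|\le\mu_n(E).\tag{4.6}$$
By Step 1 and (4.5), $\delta_0\le\mu_n(\Sigma)\le2\Lambda(\ell_0)$. We may therefore assume that $\mu_n$ converges weak-star to a measure $\mu\ne0$.

We will find an integer $r$, integers $L_n\to\infty$ with $L_n\le H_n$, and window operators $U_1,\dots,U_N$ with two properties. First, $|f(U_jx)|$ is bounded below for large $n$. Second:

$(*)$ For each $\nu$ with $r<\ell(\nu)\le L_n$ there is a $j$ such that $U_jD_wy=0$ whenever $y$ is a $\nu$-term of weight $w'$, $w\in W$ and $|w-w'|\le1$.

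A *cylinder of length $L$* is a subset of $\Sigma$ obtained by fixing the first $L$ columns. Cylinders are open and closed, so $\mu_n(E)\to\mu(E)$ for each cylinder $E$.

*Case 1: the support of $\mu$ has at least $N$ points.* Choose distinct cylinders $E_1,\dots,E_N$ of a common length $r$, with $\mu(E_j)>0$. Put $U_j=U_*P_{E_j}$ and $L_n=H_n$. Then $f(U_jx)\to\mu(E_j)>0$.

Let $\nu=(\ell,S,\zeta)$ with $\ell>r$. Consider a $\nu$-term $y$ of weight $w'$ whose core has pattern $\tau\in S$, and let $w\in W$ satisfy $|w-w'|\le1$. The pattern records $w'$ modulo 3, and $w\equiv\rho$, so $\tau$ determines $w-w'$. It also records the first $r$ columns of rows $w'-2,\dots,w'+2$, which $T_{w',\ell}$ does not change. Thus all windows of $D_wy$ lie in one cylinder of length $r$, which depends only on $\tau$ and $\rho$. Since $|S|\le N-1$, some $E_j$ is not among these cylinders. This proves $(*)$.

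*Case 2: the support of $\mu$ has fewer than $N$ points.* Take a point $\sigma_*$ of the support and a cylinder $E$, of length $r$ say, which meets the support only in $\sigma_*$. Let $E_n$ be the cylinder of length $L_n$ containing $\sigma_*$. If $L_n\to\infty$ slowly enough, then $r<L_n\le H_n$ for large $n$, and $\mu_n(E\setminus E_n)\to0$.

For $\zeta\in\Omega$ define a window operator $R_\zeta$ as follows. It annihilates a coordinate whose window $\sigma$ is not in $E$. If $\sigma\in E$, it replaces columns $r+1,\dots,L_n$ of $\sigma$ by those of $\sigma_*$ and multiplies by $\zeta^{-c}$, where $c\in\mathbb Z_N$ is the sum of the entries of $\sigma-\sigma_*$ in these columns. The new label is allowed because $L_n\le H_n\le k$.

Let $U_1,\dots,U_N$ be the operators $U_*R_\zeta$, $\zeta\in\Omega$. Since $R_\zeta P_{E_n}=P_{E_n}$, (4.6) gives
$$|f(U_*R_\zeta x)|\ge\mu_n(E_n)-\mu_n(E\setminus E_n)\longrightarrow\mu(\{\sigma_*\})>0.$$
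Suppose that $r<\ell\le L_n$ and $|w-w'|\le1$. At positions $k\ge w'$ in $D_w$, the operator $T_{w',\ell}$ increases $c$ by one and changes only an entry which $R_\zeta$ overwrites. There we have $R_\zeta T_{w',\ell}=\zeta^{-1}R_\zeta$, that is,
$$R_\zeta(1-\zeta T_{w',\ell})=0.$$
So $(*)$ holds for $\nu=(\ell,S,\zeta)$ with $U_j=U_*R_\zeta$.

*Step 4: conclusion.* Put $g_{n,j}=f\circ U_j$. Then (a) holds for large $n$. Choose $K_n\to\infty$ so slowly that, for large $n$,
$$\max(r,\ell_0)\le K_n<L_n,\qquad\Lambda(K_n)\varepsilon_{H_n}\to0.$$
By (4.4), $|g_{n,j}(v)|\le2$ on generators of weight greater than $K_n$. For weights greater than $s_n+1$ only $U_j^-$ is present, and the bound is $2\varepsilon_{H_n}$. If $y$ and $j$ are as in $(*)$ and $w'>K_n$, then $U_j^0y=0$, so (4.4) gives
$$|g_{n,j}(y)|\le2(2\varepsilon_{H_n}+2\varepsilon_{w'})\le8\varepsilon_{K_n}.$$
Passing to a sufficiently sparse subsequence gives (b), (c) and $K_{n+1}>s_n+1$. $\square$

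**Proposition 4.3.** *The functionals of Proposition 4.2 satisfy*
$$\sup_{\|z_1\|,\dots,\|z_N\|\le1}\ \sum_n\prod_{j=1}^N|g_{n,j}(z_j)|<\infty.$$

*Proof.* By convexity in each variable, it is enough to consider generators.

Associate a tree with a generator $v$. The root is $v$, and atoms are terminal. A node $b_\nu^{-1}\sum_i(1-\zeta T_{w_i,\ell})u_i$ has as its successors the generators $u_i$ and $-\zeta T_{w_i,\ell}u_i$. For a node $z$, let $c(z)$ be the product of the numbers $b_\nu^{-1}$ belonging to its strict ancestors. Weights increase along branches, and each node has at most two successors of any given weight. Hence for each $\ell$,
$$\sum_{z\text{ of weight }\ell}c(z)\le\prod_w(1+2/\beta_w)\le2.\tag{4.7}$$

A term of a node is *active at $n$* if three conditions hold: the node has weight at most $K_n$, the term has weight in $(K_n,s_n+1]$, and its core meets $[s_n,\infty)$. Since the terms are fast, each node has at most two terms active at $n$. Since the intervals $(K_n,s_n+1]$ are disjoint, each term is active at no more than one $n$.

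Let $\alpha_{n,\nu}(v)$ be the sum of $c(z)/b_\nu$ over all terms active at $n$ of all nodes $z$ formed by the operation $\nu$. By (4.7),
$$\alpha_{n,\nu}(v)\le4/b_\nu,\qquad\sum_n\alpha_{n,\nu}(v)\le2m_\nu/b_\nu.\tag{4.8}$$

We claim that
$$|g_{n,j}(v)|\le e_n(v)+G_{n,j}(v),\qquad G_{n,j}(v)=4\sum_{\substack{r<\ell(\nu)\le K_n\\ j(n,\nu)\ne j}}\alpha_{n,\nu}(v),\tag{4.9}$$
where $e_n(v)\ge0$ and $\sum_ne_n(v)\le C_1$, with $C_1$ independent of $v$.

If $v$ has weight greater than $K_n$, then (b) bounds $|g_{n,j}(v)|$ by $2^{-n}$, except for at most one $n$, where the bound is 2. Otherwise expand all nodes of weight at most $K_n$. The pieces are estimated as follows.

- Atoms of weight at most $K_n$, and terms which do not meet $[s_n,\infty)$, contribute nothing.
- Terms of weight greater than $s_n+1$ contribute at most $2^{-n}$, by (2.1) and (b).
- Each remaining term $y$ is active, and $|g_{n,j}(y)|\le4$. Those from operations of level at most $r$ contribute at most $4\sum_{\ell(\nu)\le r}\alpha_{n,\nu}(v)$. By (4.8), the sum of this over $n$ is bounded independently of $v$.
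- Active terms with $j(n,\nu)=j$ contribute at most $2^{-n}\sum_\nu\alpha_{n,\nu}(v)\le2^{-n}$, by (c).
- The other active terms contribute at most $G_{n,j}(v)$.

This proves (4.9).

By (4.8), $G_{n,j}\le1$. So for generators $v_1,\dots,v_N$,
$$\sum_n\prod_j|g_{n,j}(v_j)|\le NC_1(1+C_1)^{N-1}+\sum_n\prod_jG_{n,j}(v_j).$$
Expand the last product as a sum over tuples $(\nu_1,\dots,\nu_N)$. A constant tuple $(\nu,\dots,\nu)$ never occurs, because $\nu$ is absent from the factor with index $j(n,\nu)$.

For a nonconstant tuple, let $\nu$ and $\nu'$ be its least and greatest entries. Use the second estimate of (4.8) for one occurrence of $\nu$, and the first estimate for all other entries. Since $m_\nu\le b_{\nu'}^{1/2}$, we get
$$\sum_n\prod_j\alpha_{n,\nu_j}(v_j)\le4^Nm_\nu\prod_jb_{\nu_j}^{-1}\le4^N\prod_jb_{\nu_j}^{-1/2}.$$
The right side is summable over all tuples. $\square$

*Proof of Theorem 1.1(1) and of reflexivity.* Given a normalized block sequence, pass to the subsequence of Proposition 4.2. By Proposition 4.3,
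$$P(x)=\sum_n\prod_{j=1}^Ng_{n,j}(x)$$
is a bounded $N$-homogeneous polynomial. Since the $g_{n,j}$ are supported on the positions of $x_n$, we have $|P(x_n)|\ge\delta^N$ for all $n$.

Now suppose that every $N$-homogeneous polynomial tends to zero on a sequence $(z_n)$. Taking powers of functionals shows that $(z_n)$ is weakly null. If it were not norm null, a normalized subsequence would differ from a normalized block sequence by a norm null sequence. The polynomial just constructed is uniformly continuous on bounded sets, so this is a contradiction. Hence $X$ is $\mathcal P_N$-Schur.

By Proposition 3.1 with $d=1$, every bounded block sequence is weakly null, so $(F_k)$ is shrinking. If this unconditional decomposition were not boundedly complete, some normalized block sequence $(x_n)$ would be equivalent to the unit vector basis of $c_0$. Lemma 1.2 would then give $\sum|P(x_n)|<\infty$ for every $N$-homogeneous $P$, contradicting what we have just proved. A space with a shrinking, boundedly complete finite-dimensional decomposition is reflexive. This completes the proof of Theorem 1.1. $\square$

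## 5. Cotype Does Not Replace Type

The space $L_1$ has cotype 2 and is not polynomially Schur, because it has the Dunford–Pettis property and is not a Schur space [CCG]. An infinite-dimensional reflexive space cannot have the Dunford–Pettis property. The next example shows that enough of the obstruction nevertheless survives.

**Proposition 5.1.** *There is a reflexive rearrangement invariant space $Y$ on $[0,1]$, of cotype 2, in which $P(r_n)\to0$ for every homogeneous polynomial $P$ of positive degree. Here $(r_n)$ is the Rademacher sequence. In particular, $Y$ is not polynomially Schur.*

*Proof.* Put $t_j=2^{-2^j}$ for $j\ge0$. For $f\in L_1$ let
$$\|f\|_{(j)}=\inf\{\|u\|_1+t_j\|v\|_2:\ f=u+v\},\qquad\|f\|_Y^2=\sum_j\|f\|_{(j)}^2.$$
Let $Y$ consist of the functions for which the last sum is finite.

The dual of $\|\cdot\|_{(j)}$ is the norm $\max(\|g\|_\infty,t_j^{-1}\|g\|_2)$, which is 2-convex with constant one. Hence all the norms $\|\cdot\|_{(j)}$ are 2-concave with constant one. So $Y$ is 2-concave and has cotype 2 [LT, vol. II, Sections 1.d and 1.f].

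Reflexivity follows by the argument of [DFJP]. The space $Y$ is the diagonal of the $\ell_2$-sum of the spaces $(L_1,\|\cdot\|_{(j)})$. An element of $Y^{**}$ is therefore given by a single $\varphi\in L_1^{**}$ whose bidual norms $\|\varphi\|_{(j)}$ are square summable. Since $B_{L_2}$ is weakly compact in $L_1$, the $j$th bidual unit ball lies in $B_{L_1^{**}}+t_j^{-1}B_{L_2}$. Thus $\operatorname{dist}(\varphi,L_1)\le\|\varphi\|_{(j)}\to0$, and $\varphi\in Y$.

Fix $m\ge2$ and $n_1<\dots<n_m$. The Riesz products $R_\epsilon=\prod_{i\le m}(1+\epsilon_ir_{n_i})$, $\epsilon_i=\pm1$, satisfy $\|R_\epsilon\|_1=1$ and $\|R_\epsilon\|_2=2^{m/2}$. Hence
$$\|R_\epsilon\|_Y^2\le\sum_j\min(1,2^mt_j^2)\le C\log m.$$
Also $r_{n_i}=\mathbb E\,\epsilon_iR_\epsilon$. If $P(x)=A(x,\dots,x)$ has degree $d$ and $\epsilon^1,\dots,\epsilon^d$ are independent, then
$$P(r_{n_i})=\mathbb E\,\epsilon_i^1\cdots\epsilon_i^d\,A(R_{\epsilon^1},\dots,R_{\epsilon^d}).$$
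Bessel's inequality gives
$$\sum_{i\le m}|P(r_{n_i})|^2\le\|A\|^2(C\log m)^d.$$
Since the indices were arbitrary, $P(r_n)\to0$. All the $r_n$ have the same nonzero norm in $Y$. $\square$

## References

[AAD] R. Alencar, R. Aron and S. Dineen, *A reflexive space of holomorphic functions in infinitely many variables*, Proc. Amer. Math. Soc. **90** (1984), 407–411.

[AM] S. A. Argyros and P. Motakis, *On the complete separation of asymptotic structures in Banach spaces*, Adv. Math. **362** (2020); arXiv:1902.10092.

[CCG] T. K. Carne, B. Cole and T. W. Gamelin, *A uniform algebra of analytic functions on a Banach space*, Trans. Amer. Math. Soc. **314** (1989), 639–659.

[CGG] J. M. F. Castillo, R. García and R. Gonzalo, *Banach spaces in which all multilinear forms are weakly sequentially continuous*, Studia Math. **136** (1999), 121–145.

[DFJP] W. J. Davis, T. Figiel, W. B. Johnson and A. Pełczyński, *Factoring weakly compact operators*, J. Funct. Anal. **17** (1974), 311–327.

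[FJ] J. Farmer and W. B. Johnson, *Polynomial Schur and polynomial Dunford–Pettis properties*, Contemp. Math. **144** (1993), 95–105; arXiv:math/9211210.

[JP] J. A. Jaramillo and A. Prieto, *Weak-polynomial convergence on a Banach space*, Proc. Amer. Math. Soc. **118** (1993), 463–468.

[LT] J. Lindenstrauss and L. Tzafriri, *Classical Banach Spaces I, II*, Springer-Verlag, 1977 and 1979.

[OS] E. Odell and Th. Schlumprecht, *On the richness of the set of $p$'s in Krivine's theorem*, Oper. Theory Adv. Appl. **77** (1995), 177–198.

[S] Th. Schlumprecht, *An arbitrarily distortable Banach space*, Israel J. Math. **76** (1991), 81–95.

[T] B. S. Tsirelson, *Not every Banach space contains an imbedding of $\ell_p$ or $c_0$*, Funct. Anal. Appl. **8** (1974), 138–141.
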